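\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\Oc{\mathcal O}\def\Sc{\mathcal S}\def\Ec{\mathcal E}
\def\Kc{\mathcal K}\def\Vc{\mathcal V}\def\Jc{\mathcal J}
\def\Rs{\mathscr R}\def\Gs{\mathscr G}\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Inconsistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem and in tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consistency theorems for Gaussian priors in non-linear inverse problems usually require the prior to shrink with the sample size. We show that this requirement cannot be removed in general. Consider the recovery of $f$ in
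$$\nabla\cdot(f\nabla u)=g\ \text{ on }\Oc,\qquad u=0\ \text{ on }\partial\Oc,$$
with $g>0$, from noisy point values of $u$. Use a fixed Mat\'ern prior with reproducing kernel Hilbert space $H^\alpha$ and a regular convex link function. We prove a sharp transition at $\alpha=\sqrt2$ in dimension two and at $\alpha=2$ in dimension three. Above it, the posterior is consistent at every smooth truth. Below it, the posterior is inconsistent at every smooth truth: it converges in measure to the lowest conductivity the prior allows. In limited-angle X-ray tomography, which is also identifiable, the same collapse occurs for log-Gaussian priors of every regularity $\alpha>3/2$. In both problems, rescaling the prior restores consistency.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Bayesian approach to inverse problems \cite{S10}, an unknown positive coefficient on a domain $\Oc\subset\R^d$ is usually written as $f=\Phi\circ F$, where $\Phi$ is a link function and $F$ has a Gaussian process prior. Inference rests on the posterior distribution given noisy measurements of a transform $G(f)$. The least one asks of this procedure is consistency: if $G(f_0)$ determines $f_0$, the posterior should concentrate at $f_0$ as the amount $N$ of data generated by $f_0$ grows.

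For non-linear problems such guarantees were obtained by Monard, Nickl and Paternain \cite{MNP} for non-Abelian X-ray transforms, and by Giordano and Nickl \cite{GN20} for the benchmark problem in which $G(f)=u_f$ solves
\begin{equation}\label{pde}
\nabla\cdot(f\nabla u)=g\ \text{ on }\Oc,\qquad u=0\ \text{ on }\partial\Oc .
\end{equation}
These theorems, and the theory built on them (e.g., \cite{AN,Ke,N23,MV}), require the Gaussian process to be multiplied by a negative power of $N$. Giordano and Nickl ask whether a prior that does not depend on $N$ can succeed. They construct a hierarchical one for \eqref{pde}, and caution that their argument may not extend to other problems. No rescaling is needed in conjugate linear problems \cite{KVZ}, so one might suspect that it is an artefact of the proofs.

We show that it is not. In two classical identifiable problems, the posterior from a fixed Mat\'ern prior converges to \emph{the same wrong limit for every smooth truth}, even when the truth is the centre of the prior. For \eqref{pde}, with the observation model and convex link functions of \cite{GN20}, we determine the regularity threshold at which this happens (Theorem \ref{T1}). For limited-angle tomography with the exponential link, it happens for Mat\'ern priors of arbitrarily high regularity (Theorem \ref{T2}).

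The cause is an Occam factor in the sense of \cite{Mac}. Here is a heuristic account for \eqref{pde}. The data resolve about $N^{d/(2\alpha+2)}$ Fourier modes of $F$. Fitting a smooth truth requires all of them to be atypically small, at a cost of order $N^{d/(2\alpha+2)}$ in prior log-probability. Where $F$ is very negative, the link is flat and these modes are much less constrained. The posterior therefore gains by pushing $f$ to its lower bound on most of the domain and carrying the flow in thin conductive channels. Channels of frequency $k$ that follow the flow lines change $u_f$ by only $k^{-2}$. They cost $Nk^{-4}+k^{2\alpha}$, which is $N^{\alpha/(\alpha+2)}$ at the best $k$. So channels win exactly when
\begin{equation}\label{thr}
\alpha(\alpha+1-d/2)<d .
\end{equation}
In limited-angle tomography, stripes in an unobserved direction are invisible to all polynomial orders, and no upper restriction on $\alpha$ remains.

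The main obstacle to a proof is that $u_f$ cannot be linearised to the required accuracy in the range \eqref{thr}. The unresolved modes of a rough prior change the effective conductivity by more than the statistical error. We cancel this effect, for each realisation of these modes, by a fixed point argument on the resolved ones.

We finish with some related literature. The first consistency results for \eqref{pde} are due to Vollmer \cite{V13}, for priors bounded in a H\"older norm. Unscaled Gaussian priors placed on $u_f$ or on derivatives of $u_f$ are treated in \cite{KSV}. For recent work on computation and minimax rates see \cite{W26,LCH} and the results of Rei\ss\ and Wang described in \cite{LCH}. That nonparametric posteriors can be inconsistent is classical \cite{DF}. The closest precedent we know is \cite{BSW}, where a specially built prior on densities gives a posterior that converges weakly but not strongly. Our priors are standard ones. The proofs borrow two-scale correctors from homogenisation \cite{BLP}, Nash's rank-one decomposition \cite{Na}, K\"all\'en's idea of absorbing errors into the amplitudes of oscillations \cite{Ka}, the transport structure of \eqref{pde} \cite{R81,IK}, commutator estimates as in \cite{DL}, and the invisible directions of limited-angle tomography \cite{Q}.

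Section \ref{S2} states the results and Section \ref{S3} proves them. Appendix \ref{SA} contains the arguments that do not depend on the forward map, and Appendix \ref{SB} some background.

\section{Main results}\label{S2}

\subsection{Two statistical inverse problems}

\subsubsection{Main notation}

Throughout, $d\in\{2,3\}$ and $\Oc$ is a smooth bounded domain with $\bar\Oc\subset(-\pi,\pi)^d$. We also view $\Oc$ as a subset of $\T=(\R/2\pi\Z)^d$. We write $|B|$ for Lebesgue measure, $\osc_Bh=\sup_Bh-\inf_Bh$, and $\lesssim$, $\simeq$ for inequalities up to constants. Convergence in measure on $\Oc$ is metrised by
$$\rho(f,f')=\int_\Oc\min(1,|f-f'|).$$

\subsubsection{Priors and link functions}

\begin{condition}\label{C1}
Let $\alpha>d/2$ and $\theta=\alpha-d/2$. The prior $\Pi$ is the law on $C(\T)$ of $Z=\sum_{n\in\Z^d}\sigma_nZ_ne_n$. Here $(e_n)$ is the real trigonometric basis, the $Z_n$ are independent $N(0,1)$, and $\sigma_n\simeq(1+|n|)^{-\alpha}$.
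\end{condition}

The reproducing kernel Hilbert space (RKHS) is $H^\alpha(\T)$, and $Z\in C^{\theta'}$ almost surely for all $\theta'<\theta$. After a dilation of space, every Whittle--Mat\'ern process on $\Oc$ is the restriction of such a $Z$ (Example \ref{mat}).

As in \cite{GN20}, we fix a non-zero cut-off $\chi\in C_c^\infty(\Oc)$ with $0\le\chi\le1$. We put $\Oc_\chi=\{\chi>0\}$ and
$$f=\Phi(\chi Z).$$
A \emph{smooth truth} is a function $f_0=\Phi(\chi H_0)$ with $H_0\in C^\infty(\T)$. Note that $H_0$ lies in the RKHS. For the elliptic problem we use the following links.

\begin{condition}\label{C2}
For some $f_{\min}\in(0,1)$, the map $\Phi:\R\to(f_{\min},\infty)$ is a smooth convex bijection with $\Phi(0)=1$ and $\Phi'>0$. Its derivatives of each order $j\ge1$ are bounded.
\end{condition}

This covers all links in Condition 2 of \cite{GN20}, and the softplus link $f_{\min}+(1-f_{\min})\log_2(1+e^t)$.

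\subsubsection{Measurement models}

In the \emph{elliptic model}, $g\in C^\infty(\bar\Oc)$ is strictly positive, $\Phi$ satisfies Condition \ref{C2}, and $u_f\in H^1_0(\Oc)\cap C(\bar\Oc)$ is the weak solution of \eqref{pde}. We observe $(Y_i,X_i)_{i=1}^N$, where
$$Y_i=u_f(X_i)+\sigma W_i .$$
The $X_i$ are uniform on $\Oc$, the $W_i$ are $N(0,1)$, all are independent, and $\sigma>0$ is known.

In the \emph{tomography model}, $\Oc$ is the unit disc and $\Phi=\exp$. Let $I$ be a closed interval with $0<|I|<\pi$, put $\omega_\phi=(\cos\phi,\sin\phi)$, and let $\Rs f(\phi,t)$ be the integral of $f$ over $\{x\in\Oc:x\cdot\omega_\phi=t\}$. We observe
$$Y=\Rs f+N^{-1/2}\mathbb W,$$
where $\mathbb W$ is Gaussian white noise on $L^2(I\times[-1,1])$.

In either model, $\Gs(Z)$ denotes the regression function ($u_f$ or $\Rs f$), $D_N$ the data, and $\Pi(\cdot|D_N)$ the posterior. Every smooth truth is identifiable: if $Z$ is continuous and $\Gs(Z)=\Gs(H_0)$, then $f=f_0$ (Section \ref{SP5}). We say that the posterior \emph{concentrates at} a function $f_\dagger$ if, for all $t>0$,
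$$\Pi\big(\rho(f,f_\dagger)>t\,\big|\,D_N\big)\to0\quad\text{in $P^N_{f_0}$-probability as }N\to\infty .$$

\subsection{Asymptotic behaviour of the posterior}

\subsubsection{A sharp threshold in the elliptic problem}

Let $\alpha_*=\sqrt2$ if $d=2$, and $\alpha_*=2$ if $d=3$. Then \eqref{thr} is equivalent to $\alpha<\alpha_*$.

\begin{theorem}\label{T1}
In the elliptic model, let $\Pi$ satisfy Condition \ref{C1} and let $f_0$ be any smooth truth.
\begin{enumerate}
\item[(i)] If $d/2<\alpha<\alpha_*$, the posterior concentrates at the function equal to $f_{\min}$ on $\Oc_\chi$ and to $1$ elsewhere.
\item[(ii)] If $\alpha>\alpha_*$, the posterior concentrates at $f_0$.
\end{enumerate}
\end{theorem}

The limit in (i) does not depend on $f_0$, and it is wrong at every point where $f$ is not fixed in advance. In particular the posterior is inconsistent in every $L^p$-norm. This happens already for $f_0=g=1$ on the unit ball. The posterior nevertheless predicts well: by \eqref{fwd} below, it recovers $u_{f_0}$ at a polynomial rate on both sides of the threshold.

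\subsubsection{Log-Gaussian priors in limited-angle tomography}

\begin{theorem}\label{T2}
In the tomography model, let $\Pi$ satisfy Condition \ref{C1} with any $\alpha>3/2$, and let $f_0$ be any smooth truth. Then the posterior concentrates at the function equal to $0$ on $\Oc_\chi$ and to $1$ elsewhere.
\end{theorem}

The missing range of angles may be arbitrarily small.

Both theorems bear on uncertainty quantification. If $Q_p(x)$ is the posterior $p$-quantile of $f(x)$, then
$$\min(p,1-p)\,\rho(Q_p,f_\dagger)\le E^\Pi[\rho(f,f_\dagger)|D_N].$$
Hence, in Theorems \ref{T1}(i) and \ref{T2}, the pointwise posterior median converges to the wrong limit. Moreover, the fraction of $\Oc_\chi$ on which equal-tailed credible intervals of a fixed level contain $f_0$ tends to zero in probability.

\subsubsection{Rescaled priors}

The rescaling introduced in \cite{MNP} removes the failure. The following is a routine consequence of the method of that paper, included for comparison.

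\begin{proposition}\label{P5}
In either model, and for any $\alpha>d/2$, replace $Z$ by $N^{-d/(4\alpha+2d)}Z$. Then $\Pi(\|f-f_0\|_\infty>t|D_N)\to0$ in probability, for every smooth truth and every $t>0$.
\end{proposition}

\subsection{Concluding discussion}

Identifiability and a truth in the RKHS do not suffice for consistency of a fixed Gaussian prior. In Theorem \ref{T2} the physical forward map is even linear, and the failure is produced by the link alone. In conjugate linear problems, a prior rougher than the truth is the conservative choice \cite{KVZ}. Theorem \ref{T1} shows that this advice does not carry over. Its part (i) concerns H\"older exponents $\theta<\sqrt2-1$ for $d=2$ and $\theta<1/2$ for $d=3$. These priors are rougher than those in \cite{GN20}, but exponents near $1/4$ have been proposed for geological media \cite{Neu}.

We do not decide the critical case $\alpha=\alpha_*$, which for $d=3$ is the exponential covariance. Theorem \ref{T1} does not cover $\Phi=\exp$. For that link the relative sensitivity $\Phi'/\Phi$ is constant, and our mechanism is absent from \eqref{pde}. We also make no claim about the posterior mean of $f$, which averages over the positions of the channels.

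\section{Proofs}\label{S3}

Say that $p$ is a \emph{small ball exponent} if
$$-\log\Pi\big(\|\Gs(Z)-\Gs(H_0)\|_{L^2}\le\delta\big)\lesssim\delta^{-p}\qquad(\delta\to0).$$
Both inconsistency proofs have two parts. We first use channels or stripes to obtain an unexpectedly small exponent $p$. We then use Lemma \ref{anti} to show that fields of moderate size fit the data with much smaller prior probability.

For continuous $f,f'\ge f_{\min}$ on $\bar\Oc$, the energy estimate and Stampacchia's truncation argument give
\begin{equation}\label{ell}
\|u_f\|_\infty+\int_\Oc f|\nabla u_f|^2\lesssim1,\qquad\|u_f-u_{f'}\|_{H^1}\lesssim\|f-f'\|_\infty ,
\end{equation}
with constants independent of $f,f'$. The function $u_0=u_{f_0}$ is smooth on $\bar\Oc$, and we extend it smoothly to $\T$. Since $\nabla^2u_0=0$ a.e.\ on $\{\nabla u_0=0\}$ and $g>0$, we have $\nabla u_0\ne0$ a.e.\ in $\Oc$.

Below, $K$ is a large parameter and $\lessapprox$ means $\lesssim$ up to a power of $\log K$. A quantity is \emph{negligible} if it is $O(K^{-L})$ for every $L$. Constants in bounds on $j$-th derivatives may depend on $j$. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_\lambda$ be the Fourier multiplier on $\T$ with symbol $\vartheta(|n|/\lambda)$.

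\subsection{A small ball estimate for rough conductivities}\label{SS1}

Fix $0<\beta\le\mu\le\min(\theta,1)/10$. For integers $K\to\infty$ put
$$K_1=K^{1-\mu},\qquad\eps=K^{-\beta},\qquad\tau=K^{-1+2\mu},\qquad A=K^{-\theta}\eps^{-1/8}.$$
These satisfy
\begin{equation}\label{par}
A\le\eps^5K^{-\mu},\qquad A^2\tau+A\tau/K\lesssim K^{-1-\theta-\mu}.
\end{equation}
Let $H,U\in C^\infty(\T)$ depend on $K$, with $U=0$ on $\partial\Oc$. Write
$$F_*=\chi H,\quad a=\Phi(F_*),\quad a_i=\Phi^{(i)}(F_*),\quad q=\chi a_1,\quad E=\nabla U .$$
We call $(H,U)$ a \emph{background} if, for all $j\ge1$,
\begin{equation}\label{bg}
\begin{gathered}
a\lesssim\eps^{-1},\qquad a_1\ge\eps,\qquad|E|\lesssim1,\qquad\|H\|_{H^\alpha}^2\lesssim K^d,\\
|\nabla^jH|+|\nabla^jF_*|\lesssim(\eps K_1)^j,\qquad|\nabla^jE|\lesssim\tau K_1^j .
\end{gathered}
\end{equation}

\begin{proposition}\label{SBP}
For every background there is $C$ such that, for large $K$,
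$$-\log\Pi\big(\|u_f-U\|_{L^2(\Oc)}\le C\delta\big)\le CK^d\eps^{-1/4},$$
where $\delta=\|\nabla\cdot(aE)-g\|_{H^{-1}(\Oc)}+AK^{-1}\|qE\|_{L^2}+K^{-1-\theta-\mu}$.
\end{proposition}

\begin{proof}
\emph{Step 1: weights.} A \emph{weight} is a function $w$ on $\T$ with
$$K^{-C}\le w\le K^C,\qquad|\nabla^jw|\lesssim K_1^jw,\qquad w(x)\lesssim(1+K_1|x-y|)^Cw(y).$$
Products and powers of weights are weights. A function $B$ is \emph{$w$-slow} if $|\nabla^jB|\lesssim K_1^jw$ for all $j\ge0$, and \emph{slow} if this holds for some weight. By \eqref{bg}, the functions $a$, $a_1$ and
$$\bar\chi=(\chi^2+\tau^2)^{1/2},\quad\bar E=(|E|^2+\tau^2)^{1/2},\quad\bar q=\bar\chi a_1,\quad\omega=\bar q^2\bar E/a$$
are weights. Also $q$ is $\bar q$-slow, $E$ is $\bar E$-slow, and
\begin{equation}\label{wt}
\eps^3\bar\chi^2\bar E\lesssim\omega\lesssim\min(\bar\chi^2\bar E,\ \bar q\bar E).
\end{equation}
With $\gamma=\min(\theta,1)/2$, define
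$$[R]_w=\sup_x\frac1{w(x)}\Big(|R(x)|+\sup_{0<|z|\le1/K}\frac{|R(x+z)-R(x)|}{(K|z|)^\gamma}\Big),$$
and write $[R]$ when $w=1$. Then $[RR']_{ww'}\lesssim[R]_w[R']_{w'}$. A function is negligible if this norm is. Put
$$S=S_{K_1},\qquad\Kc=-\Delta^{-1}\nabla\cdot(1-S_{K_1/4}),\qquad P_n=nn^T/|n|^2 .$$
The weighted bounds that we use for these operators are in Lemma \ref{mult}.

Split $Z=Z^\le+Z^>$ into its independent parts with frequencies $|n|\le4K$ and $|n|>4K$. The dyadic block of $Z$ at frequency $\lambda$ has expected supremum $O(\lambda^{-\theta}\sqrt{\log\lambda})$. By Bernstein's inequality, $[Z^>]\lessapprox K^{-\theta}$ with probability at least $1/2$. Fix such a $Z^>$. All bounds below are uniform in this choice.

\emph{Step 2: a parametrix.} Let $b=S_{\sqrt\eps K_1}\nabla\log a$. By \eqref{bg}, $b-\nabla\log a$ is negligible and $[b]\lesssim\eps K_1$. So $R\mapsto b\,\Kc R$ has norm $O(\eps)$ on vector fields, for each $[\cdot]_w$. Fix $m$ with $\beta m\ge2+\theta$ and set
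$$\Vc R=a^{-1}\Kc R^\sharp,\qquad R^\sharp=\sum_{j=0}^{m-1}(-b\Kc)^j(1-S)R .$$
Multiplication by $b$ moves frequencies by $o(K_1)$. Hence $R^\sharp$ has spectrum in $|n|\ge K_1/2$, and $\Delta\Kc R^\sharp=-\nabla\cdot R^\sharp$. Moreover,
$$a\nabla\Vc R=\nabla\Kc R^\sharp-(\Kc R^\sharp)\nabla\log a,\qquad R^\sharp+b\Kc R^\sharp=\big(1-(-b\Kc)^m\big)(1-S)R .$$
It follows that
\begin{gather}
\nabla\cdot\big(a\nabla\Vc R+(1-S)R\big)=\nabla\cdot R^\flat\quad\text{with }[R^\flat]_w\lesssim K^{-2-\theta}[R]_w,\label{V1}\\
[a\nabla\Vc R-\nabla\Kc(1-S)R]_w\lessapprox\eps[R]_w,\qquad[a\Vc R]_w\lesssim K_1^{-1}[R]_w .\label{V2}
\end{gather}
If $R$ has spectrum in $|n|\ge K/8$, the factor $K_1^{-1}$ improves to $K^{-1}$.

\emph{Step 3: the correction.} Let $\mathcal N$ consist of the coordinate vectors $\mathbf e_i$ and the vectors $\mathbf e_i\pm\mathbf e_j$, $i<j$. The matrices $P_n$, $n\in\mathcal N$, span the symmetric matrices and sum to $d\,\mathrm{Id}$. Fix linear forms $t_n$ with $T=\sum_nt_n(T)P_n$ for all symmetric $T$. For a small constant $c_0>0$, let
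$$\mathcal X=\{X:\T\to\R^d:\ [X]_\omega\le A^2\eps^{-4},\ |SX|\le c_0A^2\omega\}.$$
Given $X\in\mathcal X$, define
$$y=\frac{SX}{A^2\omega},\qquad T=\frac{yE^T+Ey^T-(y\cdot E)\mathrm{Id}}{\bar E},\qquad\kappa=\frac{\chi^2|E|^2}{\bar\chi^2\bar E^2}.$$
Since $SX=S_{2K_1}SX$, both $y$ and $T$ are $1$-slow. We choose $c_0$ so that $|t_n(T)|\le1/2$. From $TE=y|E|^2/\bar E$ we get
\begin{equation}\label{nash}
\frac{A^2q^2}a\sum_n(1+t_n(T))P_nE=\frac{dA^2q^2}aE+\kappa SX .
\end{equation}
Now set
$$\xi_1=A\sum_n\sqrt{2+2t_n(T)}\,\cos(Kn\cdot x),\qquad\zeta=\xi_1+Z^>,\qquad\xi_0=\frac{dA^2q}a-\frac{\chi a_2}{2a_1}S_{K/2}(\zeta^2).$$
Then $[\zeta]\lesssim A$ and $[\xi_0]\lesssim A^2/\eps$. By Taylor's formula, $h=\Phi(F_*+\chi(\xi_0+\zeta))-a$ satisfies
\begin{equation}\label{tay}
h=q\zeta+\frac{dA^2q^2}a+\frac{\chi^2a_2}2(1-S_{K/2})(\zeta^2)+\chi^2h_3,\qquad[h_3]\lesssim A^3/\eps .
\end{equation}
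Finally, let
$$R_1=(1-S_{K/8})(q\zeta E),\qquad v=\Vc(R_1+X),\qquad\Gamma(X)=h(E+\nabla v)-R_1+\kappa SX .$$

\emph{Step 4: $\Gamma$ has a fixed point.} By Lemma \ref{mult}(c), $R_1-q\zeta E$ is negligible. Also $[R_1]_{\bar q\bar E}\lesssim A$ and $[X]_{\bar q\bar E}\lesssim A^2\eps^{-4}\le\eps A$. From \eqref{V2}, \eqref{tay} and $[Z^>]\lessapprox\eps^{1/8}A$ we obtain
$$[h-q\xi_1]_{\bar q}+[a\nabla v-\nabla\Kc(q\xi_1E)]_{\bar q\bar E}\lessapprox\eps^{1/8}A .$$
Together with \eqref{par} and \eqref{wt}, this gives $\Gamma(X)=\Gamma_1+\Gamma_2+\Gamma_3$, where $[\Gamma_3]_\omega\lessapprox\eps^{1/8}A^2$ and
$$\Gamma_1=\frac{\chi^2a_2E}2(1-S_{K/2})(\zeta^2),\qquad\Gamma_2=\frac{q\xi_1}a\nabla\Kc(q\xi_1E)+\frac{dA^2q^2}aE+\kappa SX .$$
Here $[\Gamma_1]_\omega\lesssim A^2\eps^{-3}$ and $[\Gamma_2]_\omega\lessapprox A^2$. Thus $[\Gamma(X)]_\omega\le A^2\eps^{-4}$ for large $K$.

The function $\Gamma_1$ is a slow function times one with spectrum in $|n|\ge K/2$. So $S\Gamma_1$ is negligible. By Lemma \ref{mult}(c), the first term of $\Gamma_2$ equals
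$$-\frac{2A^2q^2}a\sum_{n,n'}\sqrt{(1+t_n(T))(1+t_{n'}(T))}\,\cos(Kn\cdot x)\cos(Kn'\cdot x)P_{n'}E$$
up to a pointwise error $O(K^{-\mu}A^2\omega)$. By \eqref{nash}, the non-oscillating part of this sum cancels the other two terms of $\Gamma_2$. What remains consists of slow functions times $\cos(K(n\pm n')\cdot x)$ with $n\pm n'\ne0$, and $S$ maps these to negligible functions. Therefore $|S\Gamma(X)|=o(A^2\omega)$, and $\Gamma(\mathcal X)\subset\mathcal X$.

For fixed $K$, the set $\mathcal X$ is non-empty, convex and compact in $C^{\gamma/2}(\T)$. The map $\Gamma$ is continuous in that norm, since it is built from products, smooth compositions and multipliers of order at most zero. Schauder's theorem gives a fixed point $X$.

\emph{Step 5: conclusion.} At the fixed point,
$$h(E+\nabla v)=(1-S)(R_1+X)+(1-\kappa)SX .$$
Since $0\le1-\kappa\le\tau^2(\bar\chi^{-2}+\bar E^{-2})$, \eqref{wt} gives $|(1-\kappa)SX|\lesssim A^2\tau$. Put $\tilde f=a+h\ge f_{\min}$. By \eqref{V1} and \eqref{par},
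$$\|\nabla\cdot(\tilde f\nabla(U+v))-g\|_{H^{-1}(\Oc)}\lesssim\delta .$$
By \eqref{V2} and its improvement for $R_1$,
$$|v|\lesssim\bar q\bar E\,(AK^{-1}+A^2\eps^{-4}K_1^{-1})\lesssim AK^{-1}(q|E|+\tau).$$
Hence $\|v\|_{L^2}\lesssim\delta$. Also $|v|\lesssim\delta$ on $\partial\Oc$, where $q=0$. Apply the energy estimate to the residual and the maximum principle to the boundary values. This yields $\|u_{\tilde f}-U\|_{L^2}\lesssim\delta$.

The trigonometric polynomial $H^\sharp=S_{2K}(H+\xi_0+\xi_1)$ has degree at most $4K$ and differs negligibly from $H+\xi_0+\xi_1$. It satisfies $\|H^\sharp\|_{H^\alpha}^2\lesssim K^d+A^2K^{2\alpha}\lesssim K^d\eps^{-1/4}$. If $\|Z^\le-H^\sharp\|_\infty\le K^{-2-\theta}$, then $\|u_f-U\|_{L^2}\lesssim\delta$ by \eqref{ell}. As $Z^\le$ has $O(K^d)$ coordinates, the Cameron--Martin inequality \eqref{CM} bounds the probability of this event below by
$$\exp\big(-C\|H^\sharp\|^2_{H^\alpha}-CK^d\log K\big).$$
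Integrating over $Z^>$ finishes the proof.
\end{proof}

\subsection{Channels}

\begin{lemma}\label{chan}
In the elliptic model, every $p>d/(1+\theta)$ is a small ball exponent. If $\alpha<\alpha_*$, then so is some $p<d/(1+\theta)$.
\end{lemma}

\begin{proof}
For the first claim, apply Proposition \ref{SBP} to $(H_0,u_0)$ with $\beta$ small.

Now let $\alpha<\alpha_*$, so that $\theta<1/2$ and $\alpha(1+\theta)<d$. Take $\mu$ so small that $\alpha(1+\theta+4\mu)<d$, and put $k=K^{(1+\theta)/2+\mu}$. We choose $\beta$ below.

As $\Phi'$ is monotone and integrable at $-\infty$, there is $t_\eps\to-\infty$ with $\Phi'(t_\eps)=\eps$. Convexity gives $|t_\eps|\le1/\eps$. Put $f_\eps=\Phi(t_\eps)$, which is less than $\min f_0$ for large $K$. Let $\pi_0\ge0$ be smooth, even and $1$-periodic, with mean $1$, support in $\Z+[-\eps,\eps]$, and $|\pi_0^{(j)}|\lesssim\eps^{-1-j}$. Then $\pi_1(t)=\int_0^t(\pi_0-1)$ is odd and periodic, so $\pi_2(t)=\int_0^t\pi_1$ is periodic.

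Take a grid of cubes of side $\eps^2$. Call a cube $Q$ \emph{active} if $\chi\ge\eps$ and $|\nabla u_0|\ge\eps$ at its centre $x_Q$. On active cubes $\chi\ge\eps/2$. On the others $\chi|\nabla u_0|\lesssim\eps$.

Rescale an active cube to unit size. The field $\nabla u_0/|\nabla u_0(x_Q)|$ is then within $O(\eps)$ of a constant unit vector, in every $C^j$-norm on a fixed larger ball. Transport a linear coordinate on the orthogonal hyperplane along its flow, and scale back. This gives a function $y$ on $Q$ with
$$\nabla y\cdot\nabla u_0=0,\qquad|\nabla^jy|\lesssim\eps^{2-2j}\quad(j\ge1),$$
and with $\nabla y$ within $O(\eps)$ of a constant unit vector. Let $\eta\in C_c^\infty(Q)$ take values in $[0,1]$, equal $1$ outside a fraction $O(\eps)$ of $Q$, and satisfy $|\nabla^j\eta|\lesssim\eps^{-3j}$. On $Q$ define
\begin{gather*}
\mathsf a(x,t)=f_0+(f_0-f_\eps)\eta\,(\pi_0(t)-1),\qquad r=\nabla\cdot\big((f_0-f_\eps)\eta\nabla u_0\big),\\
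\mathsf w(x,t)=-\frac{r(x)}{|\nabla y(x)|^2}\int_0^t\frac{\pi_1(t')}{\mathsf a(x,t')}\,dt'.
\end{gather*}
We have $f_\eps\le\mathsf a\lesssim1/\eps$. The last integrand is odd and periodic, so $\mathsf w$ is periodic in $t$. On active cubes set
$$a=\mathsf a(x,ky(x)),\qquad H=\Phi^{-1}(a)/\chi,\qquad U=u_0+k^{-2}\mathsf w(x,ky(x)).$$
Elsewhere set $(H,U)=(H_0,u_0)$. These pieces join smoothly.

Let $B_1=r\nabla y/|\nabla y|^2$ and $B_2=(\nabla\cdot B_1)\nabla y/|\nabla y|^2$. Since $\nabla y\cdot\nabla u_0=0$,
$$\nabla\cdot(a\nabla u_0)=g+r(\pi_0(ky)-1),\qquad a\nabla U=a\nabla u_0-k^{-1}\pi_1(ky)B_1+k^{-2}a\nabla_x\mathsf w,$$
where $\nabla_x\mathsf w$ is evaluated at $(x,ky(x))$. Consequently
\begin{equation}\label{res}
\nabla\cdot(a\nabla U)-g=k^{-2}\Big(\nabla\cdot\big(a\nabla_x\mathsf w-\pi_2(ky)B_2\big)+\pi_2(ky)\nabla\cdot B_2\Big).
\end{equation}
On $[f_\eps,\infty)$ we have $|(\Phi^{-1})^{(j)}|\lesssim\eps^{-2j}$ for $j\ge1$. The chain rule and \eqref{res} thus give a constant $C_1\ge1$, independent of $j$ and $\beta$, such that for $j\ge0$
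\begin{gather*}
|\nabla^jH|+|\nabla^jF_*|+k^2|\nabla^j(U-u_0)|\lesssim\eps^{-C_1(j+1)}k^j,\\
\|\nabla\cdot(a\nabla U)-g\|_{H^{-1}}\lesssim\eps^{-C_1}k^{-2}.
\end{gather*}
Take $\beta=\mu/(3C_1)$. Then \eqref{bg} holds, because $kK^\mu\le K_1$ and $\eps^{-6C_1}k^{2\alpha}\le K^d$. Also $\eps^{-C_1}k^{-2}\le K^{-1-\theta-\mu}$.

Where $\eta=1$ and $\pi_0(ky)=0$, we have $a_1=\eps$. Since $k\eps^2\ge1$, these points fill all but a fraction $O(\eps)$ of each active cube. So the bounded function $q|E|$ is $O(\eps)$ outside a set of measure $O(\eps)$, and $\|qE\|_{L^2}\lesssim\eps^{1/2}$. Proposition \ref{SBP} now gives
$$-\log\Pi\big(\|u_f-u_0\|_{L^2}\le CK^{-1-\theta-3\beta/8}\big)\lesssim K^{d+\beta/4}.$$
Hence $p=(d+\beta/4)/(1+\theta+3\beta/8)$ is a small ball exponent. It is less than $d/(1+\theta)$ because $2(1+\theta)<3d$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Write $u=u_f$ and $K_N=N^{1/(2\alpha+2)}$, and let $\Sc(\lambda)$ be the sets of Lemma \ref{sieve}. We first show that, for all $\alpha>d/2$ and all small $\iota>0$,
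\begin{equation}\label{fwd}
\Pi\big(Z\in\Sc(K_N^{1+\iota}),\ \|u-u_0\|_{L^2}\le K_N^{-1-\theta+2\iota}\,\big|\,D_N\big)\to1\quad\text{in probability.}
\end{equation}
Let $\lambda=K_N^{1+\iota}$. By Lemma \ref{sieve} and \eqref{ell}, $\Gs(\Sc(\lambda))$ is covered by $e^{C\lambda^d}$ balls in $H^1_0$ of radius $O(\lambda^{-\theta})$. Each of these is covered by $e^{C\lambda^d}$ balls in $L^2$ of radius $\lambda^{-1-\theta}$. Now \eqref{fwd} follows from Lemma \ref{chan} and Lemma \ref{bayes}(b), with $\delta_N=\frac12(\lambda^d/N)^{1/2}=\frac12K_N^{-1-\theta+\iota d/2}$.

\subsubsection{Inconsistency}

Let $\alpha<\alpha_*$ and $K=K_N^{1-2\iota}$. The radius in \eqref{fwd} is then $r_K=o(K^{-1-\theta})$. Fix a compact $V\subset\Oc_\chi\cap\{\nabla u_0\ne0\}$ and $M,t>0$. We claim that the sets $\Ec_K=\{\|u-u_0\|_{L^2}\le r_K\}$ are rigid in the sense of Appendix \ref{SA3}.

Let $Z,Z'$ be as in \eqref{pair}, with conductivities $f,f'$ and solutions $u,u'$. By \eqref{ell} and the definition of $\Ec_K$,
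$$\|\nabla(u-u')\|_{L^2}\lesssim K^{-\theta},\qquad\|u-u'\|_{L^2}=o(K^{-1-\theta}).$$
On the cells $Q_j$, $j\in\Jc$, both $f$ and $f'$ are bounded and have oscillation $o(1)$. Let $\tilde\varphi\in C_c^\infty((0,1)^d)$ equal $1$ near the support of $\varphi$, and set
$$\psi=\sum_{j\in\Jc}c_j\,\tilde\varphi(Kx-j)\,\nabla u_0(x_j)\cdot(x-x_j).$$
Then $|\nabla\psi|\lesssim1$ and $|\Delta\psi|\lesssim K$. Subtract the two equations, freeze $f'$ on each cell, and integrate by parts:
\begin{equation}\label{dif}
\int(f-f')\nabla u\cdot\nabla\psi=-\int f'\nabla(u-u')\cdot\nabla\psi=O(K\|u-u'\|_{L^2})+o(K^{-\theta})=o(K^{-\theta}).
\end{equation}
Let $L_j$ be the affine Taylor polynomial of $u_0$ at $x_j$. On $Q_j$,
$$\nabla\cdot(f\nabla(u-L_j))=g-\nabla\cdot\big((f-f(x_j))\nabla L_j\big).$$
Caccioppoli's inequality therefore gives
$$\sum_{j\in\Jc}\int_{\operatorname{supp}\varphi_j}|\nabla u-\nabla u_0(x_j)|^2\lesssim K^2\|u-u_0\|_{L^2}^2+o(1)=o(1).$$
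On the support of $\varphi_j$ we have $\nabla\psi=c_j\nabla u_0(x_j)$. There $f-f'$ equals $K^{-\theta}c_j\varphi_j$ times a function bounded above and below by positive constants. So the left side of \eqref{dif} is at least $K^{-\theta}(cK^{-d}\sum c_j^2-o(1))$ for some $c>0$. Hence $\sum c_j^2=o(K^d)$, which proves the claim.

For $\iota$ small, Lemma \ref{anti} now gives
$$\Pi\big(\Ec_K\cap\mathcal M\cap\Sc(K_N^{1+\iota})\big)\le e^{-K^d}.$$
Let $p<d/(1+\theta)$ be the exponent from Lemma \ref{chan}. Then $p/(p+2)<d/(2\alpha+2)$, so $N^{p/(p+2)}=o(K^d)$ for $\iota$ small. Lemma \ref{bayes}(a) and \eqref{fwd} imply $\Pi(\mathcal M|D_N)\to0$. That is, $|\{x\in V:|Z|\le M\}|<t$ with posterior probability tending to one.

It remains to exclude large positive values. Let $Z$ lie in the event \eqref{fwd}, and let $\Omega$ be the union of the cells meeting $V$ on which $Z\ge M-1$. By Lemma \ref{flat}(c), $\Omega$ contains $\{x\in V:Z>M\}$ up to measure $o(1)$. For each such cell $Q$, Poincar\'e's inequality gives
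$$|Q|\lesssim K^2\inf_{c\in\R}\|u_0-c\|_{L^2(Q)}^2\lesssim K^2\|u-u_0\|_{L^2(Q)}^2+\|\nabla u\|_{L^2(Q)}^2 .$$
Summing and using \eqref{ell}, we get $|\Omega|\le o(1)+C/\Phi(c(M-1))$ for $M\ge1$, where $c,C>0$ depend on $V$ but not on $M$.

Thus $Z<-M$ on $V$, outside a set whose measure is arbitrarily small when $t$ is small and $M,N$ are large. Since $V$ can exhaust $\Oc_\chi$ up to a null set, part (i) follows. \qed

\subsubsection{Consistency}\label{cons}

Let $\alpha>\alpha_*$, $K=K_N$ and $s=\min(\alpha,2)$. Then $d/s<1+\theta$ and $\theta>1/3$. It suffices to show that $f\to f_0$ in measure along any sequence of fields $Z$ in the events \eqref{fwd}. For such a field, $F=\chi Z$ and $v=u-u_0$ satisfy
\begin{gather*}
F=F_1+F_2,\qquad\|F_1\|_{H^s}\lesssim K^{(1+\iota)d/2},\qquad\|F_2\|_\infty\le\nu:=K^{-\theta},\\
\|v\|_{L^2}\le\delta:=K^{-1-\theta+2\iota}.
\end{gather*}
Take $k=K^\varkappa$ with $d/(2s)<\varkappa<(1+\theta)/2$. As $\theta>1/3$, for small $\iota$ each of
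\begin{equation}\label{small}
k^{-s}\|F_1\|_{H^s},\qquad k^2\delta,\qquad k^{3/2}\delta^{1/2}\nu,\qquad k\nu^2
\end{equation}
is bounded by a negative power of $K$.

\emph{Step 1: mollification.} Put $w=f/f_0-1\ge-1$ and $J_0=f_0\nabla u_0$. Then $\nabla\cdot J_0=g$ and $\nabla\cdot(wJ_0)=-\nabla\cdot(f\nabla v)$. Let
$$R=\log^2K,\qquad\eta_0(z)=e^{-\sqrt{1+|z|^2}}\,\vartheta(|z|/R).$$
A bar denotes convolution with the probability density $\eta_k$ proportional to $\eta_0(k\,\cdot)$. We have $|\nabla^j\eta_0(z)|\lesssim\eta_0(z')+e^{-R}$ whenever $|z-z'|\le1$. All norms that occur below are polynomially bounded in $K$. The terms containing $e^{-R}$ are therefore negligible, and we omit them.

The function $\bar w$ has compact support in $\Oc$. With $\bar w_-=\min(\bar w,0)\in[-1,0]$, integration by parts gives
\begin{equation}\label{tr}
\frac12\int g\bar w_-^2=\int\bar w_-\nabla\cdot(\bar wJ_0)\le\int_{\{\bar w<0\}}\big(|\mathcal C|+|\nabla\cdot\overline{f\nabla v}|\big),
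\end{equation}
where
$$\mathcal C(x)=\nabla\cdot(\bar wJ_0-\overline{wJ_0})(x)=\int\Big(g(x)\eta_k(x-y)+\nabla\eta_k(x-y)\cdot(J_0(x)-J_0(y))\Big)w(y)\,dy .$$

\emph{Step 2: the commutator.} The last kernel has $L^1$-norm $O(1)$ and integral $O(1/k)$, and its modulus is $\lessapprox\eta_k(x-y)$. Since $|w|\le w+2$, we get $|\mathcal C|\lessapprox1$ on $\{\bar w<0\}$.

Let $B=B(x,3R/k)$. Apply Lemma \ref{flat}(b) to $F$, with $T$ a small power of $K$. Outside a set of $x$ of measure $O(T^{-1/2})$, one of three cases holds: $\osc_BF\le6/T$, or $F\le-\sqrt T$ on $B$, or $F\ge\sqrt T$ on $B$. If $\bar w(x)<0$ or $w(x)<0$, the third case is impossible. In the other two, $w$ is then bounded on $B$ and $\osc_Bw=o(1)$. It follows that
\begin{equation}\label{com}
\int_{\{\bar w<0\}}|\mathcal C|\to0,\qquad\min(w,0)-\bar w_-\to0\ \text{ in measure.}
\end{equation}

\emph{Step 3: the flux term.} Fix $x$ with $\bar w(x)<0$. Write $\eta=\eta_0(k(x-\cdot))$, $\langle h\rangle=k^d\int_Bh$, $V(x)=\langle v^2\rangle^{1/2}$ and $f_1=\Phi(F_1)$. Then $\langle\eta f\rangle\lesssim1$ and $|f-f_1|\lesssim\nu$. Lemma \ref{flat}(a) provides an affine $P$ and $D=D(x)\ge1$ with
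$$\sup_B|F_1-P|\le D,\qquad\langle|\nabla(F_1-P)|^2\rangle^{1/2}\lessapprox kD .$$
As functions of $x$, $\|D\|_{L^2}\lesssim1$ by \eqref{small}, and $\|V\|_{L^2}\lessapprox\delta$.

The function $\Phi\circ P$ is convex, so its value at $y$ is at most its mean over $B(y,1/k)$. It differs from $f$ by $O(D)$ on $B$. With $\langle\eta f\rangle\lesssim1$, this gives
\begin{equation}\label{a}
\eta f+\eta f_1\lesssim D .
\end{equation}
Let $\Theta(t)=\int_{-\infty}^t\Phi'^2$. By convexity, $0\le\Theta\le\Phi\Phi'$. Since $\Delta P=0$,
$$\langle\eta^2|\nabla f_1|^2\rangle=\langle\eta^2\nabla\Theta(F_1)\cdot\nabla(F_1-P)\rangle-2\langle\eta\,\Theta(F_1)\nabla\eta\cdot\nabla P\rangle .$$
Here $|\nabla\Theta(F_1)|\lesssim|\nabla f_1|$ and $\Theta(F_1)|\nabla P|\lesssim f_1(|\nabla f_1|+|\nabla(F_1-P)|)$. By \eqref{a} and the Cauchy--Schwarz inequality,
\begin{equation}\label{b}
\langle\eta^2|\nabla f_1|^2\rangle^{1/2}\lessapprox kD .
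\end{equation}
Next, test the equation for $v$ with $\eta v$:
$$\langle\eta f|\nabla v|^2\rangle=-\langle fv\nabla v\cdot\nabla\eta\rangle+\big\langle\eta v\,\nabla\cdot((f_1-f_0)\nabla u_0)\big\rangle-\langle(f-f_1)\nabla u_0\cdot\nabla(\eta v)\rangle .$$
By \eqref{a}, \eqref{b} and Young's inequality, $\langle\eta|\nabla v|^2\rangle\lessapprox D(k^2V^2+kV)+\nu^2$. Therefore
\begin{align*}
|\nabla\cdot\overline{f\nabla v}|(x)&\lesssim|\langle v\,\nabla\cdot(f_1\nabla\eta)\rangle|+k\nu\langle\eta|\nabla v|\rangle\\
&\lessapprox k^2DV+k\nu\big(D^{1/2}kV+(DkV)^{1/2}+\nu\big).
\end{align*}
The integral over $\{\bar w<0\}$ is $\lessapprox k^2\delta+k^{3/2}\delta^{1/2}\nu+k\nu^2$, so it tends to zero by \eqref{small}. With \eqref{tr} and \eqref{com}, this shows that $\tilde f=\min(f,f_0)\to f_0$ in measure.

\emph{Step 4: the upper side.} By \eqref{ell}, $\nabla u\to\nabla u_0$ weakly in $L^2$. Hence $\tilde f^{1/2}\nabla u\to f_0^{1/2}\nabla u_0$ weakly. On the other hand,
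$$\int\tilde f|\nabla u|^2+\int(f-\tilde f)|\nabla u|^2=-\int gu\ \longrightarrow\ \int f_0|\nabla u_0|^2 .$$
So the convergence is strong, and $\int(f-\tilde f)|\nabla u|^2\to0$. As $\nabla u_0\ne0$ a.e., $f-\tilde f\to0$ in measure. This proves part (ii). \qed

\subsection{Proof of Theorem \ref{T2}}

Here $\theta=\alpha-1>1/2$. Let $\Lambda=\{r\omega_\phi:r\in\R,\ \phi\in I\}$. For $h\in L^2(\Oc)$, extended by zero, the Fourier slice theorem and \cite[Theorem II.5.1]{Nat} give
\begin{equation}\label{slice}
\|\Rs h\|_{L^2}^2\simeq\int_\Lambda|\hat h(\xi)|^2|\xi|^{-1}d\xi\lesssim\|h\|_{H^{-1/2}(\R^2)}^2 .
\end{equation}

\begin{lemma}\label{stripes}
In the tomography model with $\theta>1/2$, some $p<4/(1+2\theta)$ is a small ball exponent.
\end{lemma}

\begin{proof}
Let $K$ be a power of $2$ and $\eps=K^{-\beta}$, with $\beta>0$ small in terms of $\alpha$. Put $m=\eps^{-2}$, $k=m^{\alpha+2}$ and $\eta=1-\vartheta(2m^\alpha\chi)$. Fix a unit vector $\omega_*\notin\Lambda$. Let
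$$I_0(r)=\frac1{2\pi}\int_0^{2\pi}e^{r\cos t}dt\simeq\frac{e^r}{\sqrt{1+r}}\quad(r\ge0),\qquad\mathsf b(x,t)=\frac{e^{m\eta(x)\cos t}}{I_0(m\eta(x))}.$$
Define $f_*=f_0\,\mathsf b(x,k\omega_*\cdot x)$. Then $f_*=e^{\chi H}$, where
$$H=H_0+\chi^{-1}\big(m\eta\cos(k\omega_*\cdot x)-\log I_0(m\eta)\big).$$
The derivatives of $\log I_0$ are bounded, being cumulants of a bounded variable. So $\|H\|_{H^\alpha}^2\le m^C\le K$ for small $\beta$, and $|\nabla_x^j\mathsf b|\lesssim m^{1/2+(\alpha+1)j}$.

The function $\mathsf b-1$ has mean zero in $t$ and compact support in $x$. Along every observed line, the slope of $\omega_*\cdot x$ is bounded away from zero. Each integration by parts along such a line therefore gains a factor $m^{\alpha+1}/k=1/m$. Hence $\Rs(f_*-f_0)$ is negligible.

Let $q=\chi f_*$ and $\Sigma=\{1-\cos(k\omega_*\cdot x)\le\eps^2\log^2K\}$. Then $q\lesssim\eps^{-1}$ everywhere, and $q\lesssim\eps^{2\alpha-1}$ off $\Sigma$. Cover $\Oc$ by dyadic squares of side $\simeq\eps^{-1/2}K^{-1}$, and subdivide those that meet $\Sigma$ into squares of side $1/K$. For small $\beta$, the subdivided squares have total area $\lessapprox\eps$. So there are $\lessapprox\eps K^2$ squares in all. Write $\ell_Q$ for the side of $Q$.

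Fix a non-integer $\theta'\in(1/2,\theta)$. In each square place a scaled copy of a fixed finite set that determines polynomials of degree $\lfloor\theta'\rfloor$. Let $\mathcal B$ be the event that
\begin{itemize}
\item $\|Z\|_{C^{\theta'}}\le L$, for a large constant $L$;
\item $|Z|\le K^{-\alpha}$ at all the points just placed;
\item the mean of $qZ$ on each square is at most $K^{-\alpha}$ in modulus.
\end{itemize}
Each of the linear constraints has probability at least $K^{-C}$. The Gaussian correlation inequality \cite{Roy} says that symmetric convex events are positively correlated. With \eqref{CM}, it gives $-\log\Pi(H+\mathcal B)\lessapprox\eps K^2$.

For $Z\in\mathcal B$, Taylor's theorem gives $|Z|\lesssim\ell_Q^{\theta'}$ on $Q$. The function $f=e^{\chi(H+Z)}$ satisfies $f-f_*=qZ+O(qZ^2)$. We estimate $qZ$ by duality, using that a function differs from its mean on $Q$ by at most $C\ell_Q^{1/2}$ times its $H^{1/2}(Q)$-seminorm, in $L^2(Q)$. We estimate $qZ^2$ in $L^2$, using $4\theta'\ge1+2\theta'$. This gives
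$$\|f-f_*\|_{H^{-1/2}}^2\lesssim K^{-2\alpha}+\sum_Q\ell_Q^{1+2\theta'}\|q\|_{L^2(Q)}^2\lessapprox\eps^{-1}K^{-1-2\theta'}.$$
By \eqref{slice}, every $p>2(2-\beta)/(1+2\theta'-\beta)$ is a small ball exponent. Since $1+2\theta>2$, this bound is less than $4/(1+2\theta)$ for $\theta'$ close to $\theta$.
\end{proof}

Let $p$ be as in the lemma. As $p/(p+2)<2/(2\alpha+1)$, we can fix $\iota>0$ so that $K=N^{(1-\iota)/(2\alpha+1)}$ satisfies $N^{p/(p+2)}=o(K^2)$.

Choose a closed square $\Xi\subset\Lambda\setminus\{0\}$ of side $2\pi$, parallel to the axes. Choose the bump $\varphi$ of Appendix \ref{SA3} with support so small that $\hat\varphi\ne0$ on $\Xi$. For real $h,h'\in L^2(\Oc)$ put
$$(h,h')_K=\operatorname{Re}\int_{K\Xi}\hat h\,\overline{\hat h'} .$$
By \eqref{slice} and the Riesz theorem, $(h,h')_K=\langle\Rs h,\Psi h'\rangle_{L^2}$ for a linear map $\Psi$ of norm $O(K^{1/2})$. Parseval's identity for Fourier series gives
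\begin{equation}\label{pars}
(h,h)_K\gtrsim K^{-2}\sum_jb_j^2\qquad\text{for }h=\sum_jb_j\varphi_j .
\end{equation}
Let $\mathcal P$ be the orthogonal projection onto the span of the constant $1$ and the $\Psi\varphi_j$ with $Q_j\subset\Oc$. Its rank is $O(K^2)$. Define
$$r=N^{-1/2}K\log K=o(K^{-1/2-\theta}),\qquad\Ec_K=\{\|\mathcal P\Rs(f-f_0)\|_{L^2}\le r\}.$$
The test that rejects when $\|\mathcal P(Y-\Rs f_0)\|_{L^2}>r/2$ has level $o(1)$. Its type II error outside $\Ec_K$ is at most $e^{-Nr^2/8}\le e^{-K^2}$. By Lemmas \ref{bayes}(a) and \ref{sieve}, $\Pi(\Ec_K\cap\Sc(K)|D_N)\to1$.

Fix a compact $V\subset\Oc_\chi$ and $M,t>0$. For $Z,Z'$ as in \eqref{pair} we have, uniformly on $\Oc$,
$$f-f'=K^{-\theta}(h+o(1)),\qquad h=\sum_{j\in\Jc}\chi(x_j)f(x_j)c_j\varphi_j .$$
Also $|(f-f',h)_K|\le2r\|\Psi h\|_{L^2}=o(K^{-\theta})$. Thus $(h,h)_K=o(1)$, and \eqref{pars} gives $\sum c_j^2=o(K^2)$. So the sets $\Ec_K$ are rigid, and Lemmas \ref{anti} and \ref{bayes}(a) yield $\Pi(\mathcal M|D_N)\to0$.

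Finally, on $\Ec_K$ we have $|I|\int(f-f_0)=\langle\Rs(f-f_0),1\rangle_{L^2}=o(1)$. By Markov's inequality, $|\{x\in V:Z>M\}|\lesssim e^{-M\min_V\chi}$. Let $t\to0$ and $M\to\infty$, and then let $V$ exhaust $\Oc_\chi$. \qed

\subsection{Identifiability and proof of Proposition \ref{P5}}\label{SP5}

If $\Rs(f-f_0)=0$, the analytic function $\widehat{f-f_0}$ vanishes on $\Lambda$, so $f=f_0$. If $u_f=u_0$, then $\nabla\cdot(wJ_0)=0$ in the notation of Section \ref{cons}. Hence $\frac12\int g\bar w^2=\int\bar w\,\mathcal C$. As $w$ is uniformly continuous, $\mathcal C\to0$ uniformly when $k\to\infty$. So $w=0$.

Let $\delta_N=N^{-\alpha/(2\alpha+d)}$, so that the scaling factor is $(N\delta_N^2)^{-1/2}$. By \eqref{CM} and \eqref{LL}, the rescaled prior gives mass at least $e^{-CN\delta_N^2}$ to the uniform ball of radius $\delta_N$ around $H_0$. Since $\Gs$ is locally Lipschitz, Lemma \ref{bayes}(a) applies.

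Fix $0<\gamma<\min(\theta,1)$. By Fernique's theorem, the rescaled prior gives mass at most $e^{-cL^2N\delta_N^2}$ to $\{\|Z\|_{C^\gamma}>L\}$. For large $L$ this set therefore has vanishing posterior probability. The set $\{\|Z\|_{C^\gamma}\le L,\ \|f-f_0\|_\infty\ge t\}$ is compact in $C(\T)$. Its image under $\Gs$ is compact and does not contain $\Gs(H_0)$. Covering the image by finitely many small balls gives tests with errors $e^{-cN}$, and Lemma \ref{bayes}(a) concludes the proof. \qed

\appendix

\section{Results for general inverse problems}\label{SA}

\subsection{Standard tools}

We use two facts about Gaussian measures. For a symmetric Borel set $\mathcal B$ and $H$ in the RKHS $\mathcal H$, the Cameron--Martin inequality \cite[Corollary 2.6.18]{GN16} states that
\begin{equation}\label{CM}
\Pi(H+\mathcal B)\ge e^{-\|H\|_{\mathcal H}^2/2}\,\Pi(\mathcal B).
\end{equation}
The unit ball of $H^\alpha(\T)$ has entropy $O(t^{-d/\alpha})$ at radius $t$ in the uniform norm. By \cite[Theorem 1.2]{LL}, this implies
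\begin{equation}\label{LL}
-\log\Pi(\|Z\|_\infty\le t)\lesssim t^{-d/\theta}\qquad(t\to0).
\end{equation}

\begin{lemma}\label{bayes}
Let $\delta_N\to0$ and $N\delta_N^2\to\infty$. The prior may depend on $N$.
\begin{enumerate}
\item[(a)] In either model, suppose that $-\log\Pi(\|\Gs(Z)-\Gs(H_0)\|_{L^2}\le\delta_N)\lesssim N\delta_N^2$. There is $C_0$ such that $\Pi(\mathcal A_N|D_N)\to0$ in probability whenever $\Pi(\mathcal A_N)\le e^{-C_0N\delta_N^2}$. The same holds if there are tests of level $o(1)$ with type II error at most $e^{-C_0N\delta_N^2}$ on $\mathcal A_N$. If $p$ is a small ball exponent, one may take $N\delta_N^2=N^{p/(p+2)}$.
\item[(b)] In the elliptic model, suppose that $\Pi(\mathcal A_N^c)\le e^{-4N\delta_N^2}$. Suppose also that, for some $\delta_N'=o(\delta_N)$, we have $-\log\Pi(\|u_f-u_0\|_{L^2}\le\delta_N')\le N\delta_N^2$, and $\Gs(\mathcal A_N)$ has $L^2$-entropy $O(N\delta_N^2)$ at radius $\delta_N'$. Then, for large $L$, $\Pi(Z\in\mathcal A_N,\ \|u_f-u_0\|_{L^2}\le L\delta_N|D_N)\to1$ in probability.
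\end{enumerate}
\end{lemma}

\begin{proof}
(a) With probability tending to one, the integrated likelihood ratio is at least $e^{-CN\delta_N^2}$. In the elliptic model this follows from \cite[Lemma 7.3.2]{GN16} and \cite[Lemma 23]{GN20}. In white noise it follows from Jensen's inequality on the small ball. The integral of the likelihood ratio over $\mathcal A_N$ has expectation $\Pi(\mathcal A_N)$. On the acceptance region of a test, its expectation is at most the type II error. Now apply Markov's inequality.

(b) This is \cite[Theorem 13 with Lemmas 22 and 23]{GN20}, which applies because the $u_f$ are uniformly bounded.
\end{proof}

\begin{lemma}\label{sieve}
There is $C$ such that, for large $\lambda$, the sets
$$\Sc(\lambda)=\{Z_1+Z_2\in C(\T):\ \|Z_1\|_{H^\alpha}\le C\lambda^{d/2},\ \|Z_2\|_\infty\le\lambda^{-\theta}\}$$
satisfy $\Pi(\Sc(\lambda)^c)\le e^{-\lambda^d}$. They are covered by $e^{O(\lambda^d)}$ uniform balls of radius $2\lambda^{-\theta}$.
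\end{lemma}

\begin{proof}
The first claim follows from \eqref{LL} and Borell's isoperimetric inequality \cite[Theorem 2.6.12]{GN16}. The second follows from the entropy bound stated before \eqref{LL}.
\end{proof}

\subsection{Local flatness}

\begin{lemma}\label{flat}
Let $s=\min(\alpha,2)$ and $\iota_0=(s-d/2)/d$.
\begin{enumerate}
\item[(a)] For $H\in H^s(\T)$ and $0<r<1$, there are affine functions $P_x$ and a function $D$ with $\|D\|_{L^2}\lesssim r^s\|H\|_{H^s}$ and
$$\|H-P_x\|_{L^\infty(B(x,r))}+r^{1-d/2}\|\nabla(H-P_x)\|_{L^2(B(x,r))}\le D(x).$$
\item[(b)] Let $T$ be large, $k_0\ge1$ and $r\le1/(k_0T^4)$. Let $H=H_1+H_2$ with $\|H_1\|_{H^s}\le k_0^s$ and $\|H_2\|_\infty\le1/T$. For $x$ outside a set of measure $O(T^{-1/2})$, either $\osc_{B(x,r)}H\le6/T$ or $|H|\ge\sqrt T$ on $B(x,r)$.
\item[(c)] Let $K\le\lambda\le K^{1+\iota_0}$. Uniformly in $Z\in\Sc(\lambda)$, all but $o(K^d)$ cubes $Q\subset\Oc$ of a grid of side $1/K$ satisfy $\osc_QZ\le1/\log K$ or $\inf_Q|Z|\ge\log K$.
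\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $D(x)=Cr^{s-d/2}|H|_{H^s(B(x,r))}$, with the Sobolev seminorm. The local bound follows by scaling from the Bramble--Hilbert lemma \cite{DS} and the embedding $H^s\subset L^\infty\cap H^1$. The bound on $\|D\|_{L^2}$ follows from Fubini's theorem.

(b) Put $r_1=1/(k_0T^2)$ and apply (a) to $H_1$ with radius $2r_1$. Then $D(y)\le1/T$ outside a set of measure $O(T^{-2})$. Fix such a $y$. If $|\nabla P_y|\le T/r_1$, the first alternative holds for all $x\in B(y,r_1)$. Otherwise $\{|P_y|\le\sqrt T+2\}$ is a slab of width $O(r_1/\sqrt T)$. The second alternative then holds outside a fraction $O(T^{-1/2})$ of $B(y,r_1)$. Average over $y$.

(c) Apply (b) with $T=6\log^2K$, $r=2/K$ and $k_0^s\simeq K^{(1+\iota_0)d/2}$. This is permitted because $(1+\iota_0)d/2<s$.
\end{proof}

\subsection{The cost of remaining moderate}\label{SA3}

Fix a compact $V\subset\Oc_\chi$, numbers $M,t>0$, and a non-zero $\varphi\in C_c^\infty((0,1)^d)$ with $\varphi\ge0$. Put
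$$\mathcal M=\big\{Z:\ |\{x\in V:|Z(x)|\le M\}|\ge t\big\}.$$
For $j\in\Z^d$, let $x_j=j/K$, let $Q_j=x_j+[0,1/K]^d$ be the corresponding \emph{cell}, and let $\varphi_j=\varphi(K\cdot-j)$. Call $Z$ \emph{flat} on $Q_j$ if $|Z|\le M+1$ on $Q_j$ and $\osc_{Q_j}Z\le1/\log K$.

Given Borel sets $\Ec_K\subset C(\T)$, consider pairs
\begin{equation}\label{pair}
Z,Z'\in\Ec_K,\qquad Z-Z'=K^{-\theta}\sum_{j\in\Jc}c_j\varphi_j,\qquad|c_j|\le L,
\end{equation}
where each $Q_j$, $j\in\Jc$, meets $V$, and both $Z$ and $Z'$ are flat on it. We call the sets $\Ec_K$ \emph{rigid} if, for each fixed $L$, we have $\sum_jc_j^2=o(K^d)$ uniformly over all such $\Jc$ and all such pairs.

\begin{lemma}\label{anti}
If the sets $\Ec_K$ are rigid and $K\le\lambda\le K^{1+\iota_0}$, then $\Pi(\Ec_K\cap\mathcal M\cap\Sc(\lambda))\le e^{-K^d}$ for large $K$.
\end{lemma}

\begin{proof}
Let $j$ range over the $O(K^d)$ cells that meet $V$. Disjointness of supports and interpolation give $\|\sum z_j\varphi_j\|_{H^\alpha}^2\lesssim K^{2\theta}\sum z_j^2$. So, for a small $c>0$, the map $z\mapsto cK^{-\theta}\sum z_j\varphi_j$ is a contraction into the RKHS. Subtracting covariances, we may realise the prior as
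$$Z=Z''+cK^{-\theta}\sum_jz_j\varphi_j,$$
where the $z_j$ are independent $N(0,1)$ and independent of $Z''$. For large $C$, we have $\sum z_j^2\le CK^d$ outside an event of probability $e^{-2K^d}$.

Suppose that this bound holds and that $Z\in\mathcal M\cap\Sc(\lambda)$. At least $tK^d$ cells meet $\{x\in V:|Z|\le M\}$. By Lemma \ref{flat}(c), $Z$ is flat on all but $o(K^d)$ of them. Hence, for a constant $L'$, there is a set $\Jc$ of $n=\lceil tK^d/2\rceil$ cells on which $Z$ is flat and $|z_j|\le L'$.

There are $e^{O(K^d)}$ choices of $\Jc$. Fix one, and condition on $Z''$ and $(z_j)_{j\notin\Jc}$. Consider the vectors $(z_j)_{j\in\Jc}\in[-L',L']^n$ for which $Z\in\Ec_K$ and $Z$ is flat on these cells. By rigidity, they form a set of diameter $o(\sqrt n)$. Its volume, and hence its Gaussian measure, is at most $o(1)^n$. The total probability is therefore at most $e^{-2K^d}+e^{O(K^d)}o(1)^n\le e^{-K^d}$.
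\end{proof}

\section{Additional background material}\label{SB}

\begin{example}\label{mat}\normalfont
We recall the periodic continuation of Mat\'ern fields from \cite{BCM}. The spectral density is $\varrho(\xi)=c(\ell^{-2}+|\xi|^2)^{-\alpha}$. Multiply the covariance by $\vartheta(|x|/L)$. For large $L$ this does not change the law on $\Oc$. The new spectral density is $\int\varrho(\xi-\xi'/L)\psi(\xi')\,d\xi'$, where $\psi$ is a Schwartz function of integral one. It equals $\varrho(\xi)(1+O(1/L))$ uniformly in $\xi$, because
$$|\varrho(\xi-\xi'/L)/\varrho(\xi)-1|\lesssim L^{-1}(1+|\xi'|)^{2\alpha+1}.$$
Periodising with a large period and then dilating gives a field as in Condition \ref{C1}.
\end{example}

\begin{lemma}\label{mult}
In the notation of Section \ref{SS1}, let $w$ be a weight and $\lambda\ge K_1/4$.
\begin{enumerate}
\item[(a)] $[S_\lambda R]_w\lesssim[R]_w$. If $|R|\le w$, then $|\nabla^jS_\lambda R|\lesssim\lambda^jw$.
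\item[(b)] $[\nabla\Kc R]_w\lesssim(\log K)[R]_w$ and $[\Kc R]_w\lesssim K_1^{-1}[R]_w$. If $R$ has spectrum in $|n|\ge K/16$, then $[\Kc R]_w\lesssim K^{-1}[R]_w$.
\item[(c)] If $B$ is $w$-slow, then $B-S_{K/100}B$ is negligible. If $B$ is also a vector field and $n\in\Z^d\setminus\{0\}$ is fixed, then
$$\big|\nabla\Kc\big(B\cos(Kn\cdot x)\big)+P_nB\cos(Kn\cdot x)\big|\lesssim K^{-\mu}w .$$
\end{enumerate}
\end{lemma}

\begin{proof}
View the multipliers as convolutions on $\R^d$. A smooth symbol of order zero, localised at scale $\nu\gtrsim K_1$, has a kernel whose $j$-th derivatives are $O(\nu^{d+j}(1+\nu|z|)^{-L})$ for every $L$. This decay absorbs the ratio $w(x-z)/w(x)$, which proves (a).

For (b), let $T_\nu$ be the dyadic pieces of $\nabla\Kc$. Their kernels have mean zero, so
$$|T_\nu R|+\nu^{-1}|\nabla T_\nu R|\lesssim\min(1,(K/\nu)^\gamma)\,[R]_w\,w .$$
The sum of these minima over dyadic $\nu\gtrsim K_1$ is $O(\log K)$. With the extra factor $\min(1,\nu|z|)$ it is $O((K|z|)^\gamma)$. The pieces of $\Kc$ obey the same bounds with a further factor $1/\nu$. This gives the other two claims.

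In (c), the first statement follows from $\|(1-S_\lambda)B\|_\infty\lesssim\lambda^{-j}\|\nabla^jB\|_\infty$, applied to $B$ and $\nabla B$. It allows us, up to a negligible error, to cut off the symbol of $\nabla\Kc$ smoothly to balls of radius $K/10$ around $\pm Kn$. The symbol equals $-P_n$ at their centres. The resulting kernel is $O(K^d(1+K|z|)^{-L})$. Replacing $B(x-z)$ by $B(x)$ in the convolution then costs $O(K_1/K)\,w(x)$.
\end{proof}

\end{document}
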